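\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Lane-Emden systems in star-shaped and convex domains]{Existence of solutions for the critical and supercritical Lane-Emden systems in star-shaped and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the Lane-Emden system
\begin{equation*}
\begin{cases}
-\Delta u=|v|^{p-1}v &\text{in } D,\\
-\Delta v=|u|^{q-1}u &\text{in } D,\\
u=v=0 &\text{on } \partial D,
\end{cases}
\end{equation*}
where $D\subset\R^N$ is smooth and bounded, $N\geq3$, $p,q\geq1$ and $\frac1{p+1}+\frac1{q+1}\leq\frac{N-2}N$. If $D$ is star-shaped there is no positive solution, and for $p=q$ Pohozaev's theorem excludes every nontrivial solution. We prove that this last statement fails for every pair $p\neq q$: there are smooth strictly star-shaped domains carrying arbitrarily many sign-changing solutions.

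Convexity does not restore the obstruction. If $N\geq5$, $p\neq q$ and $\frac1{p+1}+\frac1{q+1}>\frac12$, we find a solution in a smooth uniformly convex domain. In particular, the equation $\Delta^2u=|u|^{q-1}u$ with Navier boundary conditions has a nontrivial solution in some convex domain for the critical exponent and for each supercritical exponent.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
This paper concerns the Lane-Emden system
\begin{equation}\label{eq1}
\begin{cases}
-\Delta u=|v|^{p-1}v &\text{in } D,\\
-\Delta v=|u|^{q-1}u &\text{in } D,\\
u=v=0 &\text{on } \partial D,
\end{cases}
\end{equation}
in a smooth bounded domain $D\subset\R^N$, $N\geq3$, for exponents on or above the critical hyperbola:
\begin{equation}\label{super}
\frac1{p+1}+\frac1{q+1}\leq\frac{N-2}N.
\end{equation}
The basic obstruction in this range is the identity of Mitidieri \cite{Mi} and van der Vorst \cite{Vo},
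\begin{equation}\label{poh}
\Big(\frac N{p+1}+\frac N{q+1}-(N-2)\Big)\int_D|u|^{q+1}=-\int_{\partial D}(x\cdot\nu)\,\partial_\nu u\,\partial_\nu v,
\end{equation}
where $\nu$ denotes, throughout, the inward unit normal. It rules out positive solutions in star-shaped domains. When $p=q$, testing the difference of the equations with $u-v$ gives $u=v$. Then \eqref{poh} is the identity of Pohozaev \cite{Po}, and it rules out all nontrivial solutions (with unique continuation in the critical case).

Existence has therefore been sought in domains that are not star-shaped, or after adding lower order terms. Jin and Kim \cite{JK} treated the critical system in domains with a small hole, and linear perturbations were studied by Kim and Pistoia \cite{KP} and by Guo and Xuanyuan \cite{GX}. Above the hyperbola, Guo, Liu and Peng \cite{GLP} constructed positive boundary layers in torus-like domains of revolution, for $(p,q)$ close to the critical hyperbola of a lower dimension. Their work follows that of Ackermann, Clapp and Pistoia \cite{ACP} on the single equation. For positive solutions in the whole space, proofs of the Lane-Emden conjecture and of the critical classification have recently appeared in \cite{OAI} and \cite{GHPY}.

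When $p\ne q$ and the solution changes sign, the right-hand side of \eqref{poh} has no evident sign. As far as we know, it has remained undecided whether the obstruction persists, even for $p=1$, where \eqref{eq1} is the Navier problem
\begin{equation}\label{navier}
\Delta^2u=|u|^{q-1}u\ \text{ in } D,\qquad u=\Delta u=0\ \text{ on }\partial D.
\end{equation}
For this problem Lazzo and Schmidt \cite{LS} discussed the open nonexistence questions and excluded radial solutions. Ould Bouh \cite{OB} excluded certain sign-changing bubbling solutions for slightly supercritical $q$. Gazzola, Grunau and Squassina \cite{GGS} found solutions at the critical exponent in contractible domains close in capacity to topologically nontrivial ones. For the system, Clapp and Salda\~na \cite{CS} obtained entire sign-changing solutions by equivariant minimization. They observed that their method does not reach \eqref{eq1}, since the Navier space has no energy-preserving extension to $\R^N$.

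\subsection{Setting and assumptions}
We show that the obstruction does not persist. Our standing assumption is $p,q\geq1$ and $p\neq q$. Exchanging $u$ and $v$ if necessary, we suppose in the proofs that
\begin{equation}\label{P}
1\leq p<q.
\end{equation}
A domain is \emph{smooth and strictly star-shaped} if it has the form $\{r\theta:0\le r<\rho(\theta),\ \theta\in\mathbb S^{N-1}\}$ with $\rho$ smooth and positive. A smooth domain is \emph{uniformly convex} if its principal curvatures are positive. Solutions of \eqref{eq1} are classical, $u,v\in C^2(\overline D)$. We write
\[
N_p(w)=|w|^{p-1}w,\quad p_*=\frac{p+1}p,\quad q_*=\frac{q+1}q,\quad \alpha=\frac{2(p+1)}{pq-1}<\beta=\frac{2(q+1)}{pq-1}.
\]
The system is invariant under $(u,v)\mapsto(\lambda^\alpha u(\lambda\,\cdot),\lambda^\beta v(\lambda\,\cdot))$. Given a solution, we set
\[
P=p|v|^{p-1},\qquad Q=q|u|^{q-1},
\]
with $P\equiv1$ if $p=1$.

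\subsection{Main results}

\begin{Thm}\label{th1}
Let $N\geq3$, $p,q\geq1$ and $p\neq q$. Let $D_0\subset\R^N$ be smooth and strictly star-shaped, $\kappa\in\mathbb N$ and $\epsilon>0$. Then there is a smooth strictly star-shaped domain $D\subset D_0$ with $|D_0\setminus D|<\epsilon$ in which \eqref{eq1} has at least $\kappa$ pairs $\pm(u,v)$ of sign-changing solutions.
\end{Thm}

\begin{Cor}
Let $p,q\geq1$ satisfy \eqref{super}. Problem \eqref{eq1} has only the trivial solution in every smooth bounded star-shaped domain if and only if $p=q$.
\end{Cor}

The domains of Theorem \ref{th1} have many thin radial holes. The next result shows that no concavity of the boundary is needed.

\begin{Thm}\label{th2}
Let $N\geq5$, $p,q\geq1$, $p\neq q$ and
\begin{equation}\label{sub4}
\frac1{p+1}+\frac1{q+1}>\frac12.
\end{equation}
Then there is a smooth bounded uniformly convex domain $D\subset\R^N$ in which \eqref{eq1} has a sign-changing solution.
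\end{Thm}

Condition \eqref{sub4} holds on the critical hyperbola of every dimension $N\geq5$ and in an open region above it. It also holds for $p=1$ and all $q$.

\begin{Cor}
For every $N\geq5$ and every $q\geq\frac{N+4}{N-4}$, problem \eqref{navier} has a nontrivial classical solution in some smooth bounded uniformly convex domain of $\R^N$.
\end{Cor}

\begin{Rem}
Nonexistence in star-shaped domains is sometimes quoted without a sign condition, for instance in the introduction of \cite{GLP}. The theorems show that this condition cannot be dropped. The exponents here are fixed and need not be close to any hyperbola, but the domains depend on them. We do not decide the case of the ball, that of convex domains outside \eqref{sub4}, or the case $\min\{p,q\}<1$.
\end{Rem}

\begin{Rem}
As in \cite{ACP,GLP}, we start from layers along a sphere, described by a weighted problem in lower dimension. The weight pulls such a layer towards the axis. For a single equation the boundary of a star-shaped domain pushes it the same way. For the system, the boundary attracts the layer wherever $\partial_\nu u\,\partial_\nu v<0$, and we make this attraction balance the weight.

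For Theorem \ref{th1} we couple two planar bumps of opposite signs and different scales. Since $\alpha\neq\beta$, the nodal sets of $u$ and $v$ separate. For Theorem \ref{th2} we separate them by a high frequency corrugation of a convex cross-section. It follows that the equivariant least energy level is not monotone under inclusion of convex domains.

We also use several known tools: the dual method \cite{CV}, in a form close to the nodal Nehari set of \cite{BSRT}; equivariant ground states, as in \cite{CS}; a penalization in the spirit of \cite{DF}; and the correctors of Cioranescu and Murat \cite{CM}.
\end{Rem}

Section 2 collects the properties of ground states in cylinders. In Section 3 we solve the system with a monotone potential and prove Theorem \ref{th1}. Section 4 constructs the convex cross-section, and Section 5 proves Theorem \ref{th2}. The approximation of potentials by domains and an energy expansion are left to the appendix.

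\section{Ground states of the limit problem}

Let $n\in\{2,4\}$, and assume \eqref{sub4} if $n=4$. Then $(p,q)$ is subcritical in $\R^n$, that is, $0<\frac1{p_*}-\frac1{q+1}<\frac2n$. Let $\omega\subset B_\rho\subset\R^{n-1}$ be a convex domain, and write $x=(y,t)\in\omega\times\R$. Let $G$ be the Dirichlet Green operator of $-\Delta+m$ in $\omega\times\R$, where $m\geq0$ is a constant. Functions are always extended by zero. We use three standard estimates.

\smallskip
{\bf (E1)} One has $0\leq G(x,x')\leq K_0(x-x')$, where $e^{c|x|}K_0\in L^r$ for $1\le r<\frac n{n-2}$. Thus $G:L^a\to L^b$ is bounded and locally compact if $0\leq\frac1a-\frac1b<\frac2n$. Suppose that
\begin{equation}\label{subsol}
-\Delta|u|\leq C|v|^p,\qquad-\Delta|v|\leq C|u|^q.
\end{equation}
Then the subcritical bootstrap turns bounds in $L^{q+1}\times L^{p+1}$ into bounds in $L^\infty$. This argument is local and allows bounded first order terms.

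{\bf (E2)} If $w$ vanishes on the boundary of a convex domain, then $|\nabla w(x)|\leq C\sup(|w|+|\Delta w|)$. The supremum is over the points of the domain in $B_1(x)$, and $C$ depends only on the dimension.

{\bf (E3)} Let $u,v$ be bounded and satisfy \eqref{subsol}. Where $|u|^{q-1}\leq\delta^2$, the function $w=|v|+\delta|u|$ satisfies $-\Delta w\leq C\delta w$. If this holds for $|t|>T$ with $\delta$ small, comparison with $\cos(y_1/\rho)e^{-c|t|}$ gives $|u|+|v|\leq Ce^{-c|t|}$.

\smallskip
Estimates (E1) and (E3) remain valid when a nonnegative potential is added to $-\Delta$.

Fix a compact group $\Gamma$ of linear isometries of $\omega$ and a homomorphism $\chi_0:\Gamma\to\{\pm1\}$, both possibly trivial. We work in the class of functions with $f(\gamma y,t)=\chi_0(\gamma)f(y,t)$, and put
\begin{equation}\label{S}
S(\omega)=\sup\Big\{\int g\,Gf:\ \|f\|_{p_*}=\|g\|_{q_*}=1\Big\}.
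\end{equation}
A maximizer satisfies $f=N_p(Gg/S)$ and $g=N_q(Gf/S)$. Since $pq\neq1$, unique positive multiples $u,v$ of $Gf,Gg$ solve $u=GN_p(v)$, $v=GN_q(u)$. We call $(u,v)$ a ground state. Let $K(\omega)$ be the set of ground states for which $\max|u|$ is attained on $\{t=0\}$.

\begin{Lem}\label{lemcpt}
{\rm(i)} Maximizing sequences for \eqref{S} are relatively compact up to translations in $t$.

{\rm(ii)} Let $\omega_j\to\omega$ in the Hausdorff distance, with $\omega_j$ convex and $\Gamma$-invariant, and let $(u_j,v_j)\in K(\omega_j)$. Then a subsequence converges uniformly to an element of $K(\omega)$, and
\[
|u_j|+|v_j|+|\nabla u_j|+|\nabla v_j|\leq Ce^{-c|t|}.
\]
In particular $K(\omega)$ is nonempty and compact, and its elements obey this bound uniformly.
\end{Lem}

\begin{proof}
(i) We follow Lions \cite{Li}. Summing (E1) over unit slabs gives
\[
\int gGf\leq C\sup_{i}\|f\|_{L^{p_*}(\{i<t<i+1\})}^{1-p_*/(q+1)}
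\]
for normalized $f,g$. So, after translations and along a subsequence, $m_1=\lim_{T}\lim_j\int_{|t|<T}|f_j|^{p_*}>0$. Define $m_2$ in the same way from $|g_j|^{q_*}$. The decay of the kernel gives
\[
1\leq m_1^{1/p_*}m_2^{1/q_*}+(1-m_1)^{1/p_*}(1-m_2)^{1/q_*}.
\]
Since $\frac1{q_*}>\frac1{p_*}\geq\frac12$, this forces $m_1=m_2=1$. By local compactness the weak limit is a maximizer, and the convergence is strong.

(ii) The set $\omega_j$ lies between two dilates of $\omega$ about an interior point, with ratios tending to $1$. The Green kernels are ordered, and the torsion functions of the two dilates are uniformly close. Hence the Green operators converge in norm on every $L^r$. By interpolation with (E1), they converge in norm from $L^{p_*}$ to $L^{q+1}$. So the maximizers for $\omega_j$ give a maximizing sequence for $\omega$. Now apply (i) and (E1)--(E3). The normalization keeps the translations bounded.
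\end{proof}

Let $\Phi>0$ be the $L^2$-normalized first Dirichlet eigenfunction of $-\Delta+m$ in $\omega$, and let $k^2$ be its eigenvalue, $k>0$. Put $\iota=0$ if $p>1$ and $\iota=1$ if $p=1$.

\begin{Lem}\label{lemasym}
Consider a family of positive solutions of $u=GN_p(v)$, $v=GN_q(u)$ which is compact in $L^\infty$ and has uniform exponential decay. As $t\to+\infty$,
\[
u=t^\iota e^{-kt}(A\Phi+o(1)),\qquad v=e^{-kt}(B\Phi+o(1))\qquad\text{in }W^{1,\infty}(\omega),
\]
uniformly over the family, and $A,B$ lie between two positive constants.
\end{Lem}

\begin{proof}
Let $k_2^2$ be the second eigenvalue. If $|f|\leq Ce^{-\mu|t|}$ with $\mu<k_2$, separation of variables and local estimates give
\[
Gf(y,t)=\frac{\Phi(y)}{2k}\int_{\omega\times\R}e^{-k|t-t'|}\Phi(y')f(y',t')\,dy'dt'+O(e^{-\mu|t|}).
\]
Since $pq>1$, iteration shows that $u$ and $v$ decay at every rate below $k$. Thus $u^q$ decays at a rate above $k$, which gives the formula for $v$ with $B=\frac1{2k}\int e^{kt}\Phi u^q$. The formula for $u$ follows, with $A=\frac1{2k}\int e^{kt}\Phi v^p$ if $p>1$ and $A=\frac B{2k}$ if $p=1$. For the gradients, apply (E2) to the remainders.
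\end{proof}

\section{Finite-dimensional reduction}

In this section we solve
\begin{equation}\label{eqW}
-\Delta u+Wu=N_p(v),\quad-\Delta v+Wv=N_q(u)\ \text{ in }\mathcal O,\qquad u=v=0\ \text{ on }\partial\mathcal O,
\end{equation}
for a truncated cone $\mathcal O$ and a potential which is nondecreasing along rays. Such a potential can be imitated by a star-shaped domain.

\subsection{Linear Problem}
We treat two settings together.
\begin{itemize}
\item $\mathcal O$ is a planar strip $I\times\R$ with coordinates $(s,t)$, and $X$ is the space of continuous functions on $\overline{\mathcal O}$ vanishing at infinity. The potential $W$ is a bounded function plus the measure $M\delta_{\{s=0\}}$, $M\geq0$.
\item $\mathcal O$ is an open subset of a bounded domain $D_0\subset\R^N$, $X=L^N(D_0)$, and $W$ is bounded.
\end{itemize}
In both we assume $W\geq w_0$ for a constant $w_0>0$. Let $G_W$ be the Dirichlet Green operator of $-\Delta+W$ in $\mathcal O$, and set
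\[
F(g,W)=g-N_q\big(G_WN_p(G_Wg)\big),\qquad g\in X.
\]
Since $G_W:X\to L^\infty$ and $p,q\geq1$, the map $F$ is $C^1$ with respect to $g$ and to bounded perturbations of $W$. Its zeros correspond to solutions of \eqref{eqW} through $g=N_q(u)$. At a zero, let $\mathcal N$ be the space of bounded solutions of
\[
\varphi=G_W(P\psi),\qquad\psi=G_W(Q\varphi).
\]
In the strip, $u$ and $v$ decay exponentially by (E3), and hence so do the elements of $\mathcal N$.

We do not know whether $\mathcal N=\{0\}$ for our solutions. The following lemma replaces nondegeneracy.

\begin{Lem}\label{lemlin}
For bounded $Z$, the element $D_WF[Z]$ lies in the range of $D_gF$ if and only if
\begin{equation}\label{orth}
\int Z(u\psi+v\varphi)=0\qquad\text{for all }(\varphi,\psi)\in\mathcal N.
\end{equation}
Suppose moreover that
\begin{equation}\label{H}
\|P\|_\infty\sup_{\{uv\leq0\}}Q<w_0^2.
\end{equation}
Then there are a closed subspace $X_1\subset X$ and $\vec Z=(Z_1,\dots,Z_d)\in C_c^\infty(\mathcal O)^d$, with $d=\dim\mathcal N$, such that the derivative at the origin of
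\[
X_1\times\R^d\ni(\xi,\tau)\longmapsto F(g+\xi,W+\tau\cdot\vec Z)\in X
\]
is an isomorphism.
\end{Lem}

\begin{proof}
Write $G=G_W$. The operator $D_gF=I-QGPG$ is Fredholm of index zero; in the strip we use here that $Q$ vanishes at infinity. Its kernel consists of the functions $Q\varphi$ with $(\varphi,\psi)\in\mathcal N$, and its range is the annihilator of the corresponding functions $\varphi$. Also
\[
D_WF[Z]=QG(Zu)+QGPG(Zv),\qquad\int\varphi\,D_WF[Z]=\int Z(u\psi+v\varphi).
\]
This proves the first assertion.

For the second it suffices to show that $(\varphi,\psi)\mapsto u\psi+v\varphi$ is injective on $\mathcal N$. We can then take $Z_i$ dual to a basis of its image, and $X_1$ complementary to $\ker D_gF$. If $u\psi+v\varphi\equiv0$, then $\varphi\psi\leq0$ on $\{uv>0\}$. Testing the two equations gives
\[
w_0\|\psi\|_2^2\leq\int Q\varphi\psi\leq\sup_{\{uv\leq0\}}Q\,\|\varphi\|_2\|\psi\|_2,\qquad w_0\|\varphi\|_2\leq\|P\|_\infty\|\psi\|_2.
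\]
So \eqref{H} yields $\varphi=\psi=0$.
\end{proof}

In the strip the sets $\{|u|\geq c\}$, $c>0$, are compact. Hence \eqref{H} persists under uniformly small perturbations of $(u,v)$.

\subsection{Nonlinear Problem}
For $\lambda\in(0,1)$ let
\[
\Sigma=(-1,1/\lambda)\times\R,\qquad\Sigma_1=\Sigma\cap\{s<0\},\qquad\Sigma_2=\Sigma\cap\{s>0\}.
\]
Put $W_0=1$ in $\Sigma_1$ and $W_0=\lambda^2$ in $\Sigma\setminus\Sigma_1$, and fix $w_0=\lambda^2/2$.

\begin{Prop}\label{proptwo}
There are $\lambda\in(0,1)$, $M>0$ and a decaying solution $(u,v)$ of \eqref{eqW} in $\Sigma$, with $W=W_0+M\delta_{\{s=0\}}$, which is even in $t$ and has the following properties.
\begin{itemize}
\item[(a)] Each of $u(\cdot,0)$ and $uv$ takes both signs.
\item[(b)] Condition \eqref{H} holds.
\item[(c)] The elements of $\mathcal N$ which are odd in $t$ are the multiples of $(\partial_tu,\partial_tv)$.
\end{itemize}
\end{Prop}

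\begin{proof}
\emph{Step 1. Choice of $\lambda$.} Let $K^+$ be the set of positive ground states for $-\Delta+1$ in $(0,1)\times\R$, with $\Gamma$ trivial, which are even in $t$. The Green kernel is positive and strictly decreasing in $|t-t'|$. We apply the equality case of the Riesz rearrangement inequality \cite[Theorem 3.9]{LL} in the variable $t$. It shows that every ground state, up to sign and translation, belongs to $K^+$ and is nonincreasing in $|t|$. The set $K^+$ is compact by Lemma \ref{lemcpt}.

For $(U_i,V_i)\in K^+$, $i=1,2$, define
\begin{equation}\label{uinf}
(u_\infty,v_\infty)=\begin{cases}(U_1,V_1)(-s,t)&\text{in }\Sigma_1,\\-(\lambda^\alpha U_2,\lambda^\beta V_2)(\lambda s,\lambda t)&\text{in }\Sigma_2.\end{cases}
\end{equation}
This is a ground state for $-\Delta+W_0$ in each $\Sigma_i$. The jumps of its derivatives across $s=0$ are
\begin{align*}
[\partial_su_\infty](t)&=\partial_sU_1(0,t)-\lambda^{\alpha+1}\partial_sU_2(0,\lambda t),\\
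[\partial_sv_\infty](t)&=\partial_sV_1(0,t)-\lambda^{\beta+1}\partial_sV_2(0,\lambda t).
\end{align*}
Take $t_0$ large and $\lambda=\exp(-2kt_0/(\alpha+\beta+2))$, where $k^2=1+\pi^2$. Since $\alpha<\beta$, as $t_0\to\infty$ we have
\[
\lambda t_0\to0,\qquad\lambda^{\beta+1}\ll e^{-kt_0}\leq t_0e^{-kt_0}\ll\lambda^{\alpha+1}.
\]
By Hopf's lemma and compactness, $\partial_sU_2$ and $\partial_sV_2$ lie between positive constants near $(0,0)$. By Lemma \ref{lemasym} we can therefore fix $t_0$ so that, for all choices of $(U_i,V_i)$,
\begin{equation}\label{jump}
[\partial_su_\infty](t_0)<0<[\partial_sv_\infty](t_0).
\end{equation}

\emph{Step 2. The Green operators.} Let $G_M$ correspond to $W_0+M\delta_{\{s=0\}}$, and let $G_\infty$ correspond to a Dirichlet condition on $s=0$. The function $(G_M-G_\infty)f$ solves the homogeneous equation in each $\Sigma_i$. The transmission condition $[\partial_sG_Mf]=MG_Mf$ gives
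\begin{equation}\label{trace}
G_Mf(0,\cdot)=(M+\Lambda)^{-1}[\partial_sG_\infty f].
\end{equation}
Here $\Lambda$ is the Fourier multiplier with symbol $\mu_1\coth\mu_1+\mu_2\coth(\mu_2/\lambda)$, where $\mu_1=(1+\xi^2)^{1/2}$ and $\mu_2=(\lambda^2+\xi^2)^{1/2}$. The jump in \eqref{trace} is bounded in $L^2(\R)$ by $C\|f\|_2$. Hence $G_M\to G_\infty$ in norm from $L^2$ to $L^2\cap L^\infty$ as $M\to\infty$. By interpolation the same holds from $L^{p_*}$ to $L^{q+1}$.

\emph{Step 3. Existence for large $M$.} We look for even critical points of
\[
J_M(f,g)=\frac1{p_*}\int|f|^{p_*}+\frac1{q_*}\int|g|^{q_*}-\int gG_Mf.
\]
Let $\mathcal M$ be the $C^1$ manifold of quadruples $(f_1,g_1,f_2,g_2)$, even in $t$, where $f_i$ and $g_i$ are unit vectors of $L^{p_*}(\Sigma_i)$ and $L^{q_*}(\Sigma_i)$. Put $c^M_{ij}=\int g_iG_Mf_j$. For $a_i,b_i>0$,
\[
J_M\Big(\sum a_if_i,\sum b_ig_i\Big)=\sum_i\Big(\frac{a_i^{p_*}}{p_*}+\frac{b_i^{q_*}}{q_*}\Big)-\sum_{i,j}c_{ij}b_ia_j,\qquad c=c^M.
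\]
Let $S_i$ be the constant \eqref{S} of $\Sigma_i$, and let $c^0=\operatorname{diag}(S_1,S_2)$. For $c=c^0$ the right-hand side has a unique positive critical point, which is nondegenerate because $pq\neq1$. It continues to a critical point $(a(c),b(c))$ for $c$ near $c^0$. The critical value $\Theta(c)$ satisfies $\partial\Theta/\partial c_{ii}=-a_ib_i<0$.

Let $\mathcal K\subset\mathcal M$ be the compact set of maximizers corresponding to \eqref{uinf}. Let $\mathcal K_\delta$ be its closed $\delta$-neighborhood in $\mathcal M$, with $\delta$ small. On $\mathcal K_\delta$ we have $\Theta(c^\infty)\geq\Theta(c^0)$, with equality on $\mathcal K$. Even maximizing sequences need no translation in Lemma \ref{lemcpt}(i). Therefore
\[
\inf_{\mathcal K_\delta\setminus\mathcal K_{\delta/2}}\Theta(c^\infty)>\Theta(c^0).
\]
By Step 2, for large $M$ the minimizing sequences of $\Theta(c^M)$ in $\mathcal K_\delta$ eventually lie in $\mathcal K_{\delta/2}$. Ekeland's principle gives one along which the derivative tends to zero.

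The derivatives in $a_i,b_i$ vanish by construction. So the pairs $(f,g)=(\sum a_if_i,\sum b_ig_i)$ satisfy
\[
N_{1/p}(f)-G_Mg\to0\ \text{ in }L^{p+1},\qquad N_{1/q}(g)-G_Mf\to0\ \text{ in }L^{q+1}.
\]
By local compactness a weak limit is a critical point. By weak lower semicontinuity, its distance from the compact set of pairs $(N_p(v_\infty),N_q(u_\infty))$ is at most $C\delta+o(1)$ as $M\to\infty$.

Letting $\delta\to0$, we obtain even solutions $(u_M,v_M)$ along a sequence $M\to\infty$, whose sources converge in $L^{p_*}\times L^{q_*}$ to those of a pair \eqref{uinf}. They are uniformly bounded by (E1). Hence the sources converge in $L^2$, and $(u_M,v_M)\to(u_\infty,v_\infty)$ uniformly by Step 2.

\emph{Step 4. Properties (a) and (b).} By \eqref{trace}, $Mu_M(0,\cdot)\to[\partial_su_\infty]$ and $Mv_M(0,\cdot)\to[\partial_sv_\infty]$ in $L^2(\R)$. So \eqref{jump} shows that $u_Mv_M<0$ somewhere. The rest of (a) follows from uniform convergence. Since $u_\infty v_\infty$ has a positive minimum on each set $\{|u_\infty|\geq c\}$, we also get $\sup_{\{u_Mv_M\leq0\}}|u_M|\to0$. This gives (b).

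\emph{Step 5. Property (c).} Consider the compact self-adjoint operator $T_M=Q^{1/2}G_MPG_MQ^{1/2}$ on odd functions, identified with $L^2(\Sigma\cap\{t>0\})$. The map $(\varphi,\psi)\mapsto Q^{1/2}\varphi$ embeds the odd part of $\mathcal N$ into $\ker(T_M-1)$. Moreover $T_M\to T_\infty$ in norm.

The operator $T_\infty$ is the direct sum of two operators with positive kernels. Each has the eigenvalue $1$, with the eigenfunction $Q^{1/2}\partial_tu_\infty|_{\Sigma_i}$ of one sign. By the Perron-Frobenius theorem, $1$ is the largest eigenvalue of $T_\infty$ and has multiplicity two. So the third eigenvalue of $T_M$ is less than $1$ for large $M$.

For finite $M$ the kernel of $T_M$ is positive on $\{Q>0\}^2$. Its first eigenvalue is therefore simple, with an eigenfunction of one sign. On the other hand, $Q^{1/2}\partial_tu_M$ is an eigenfunction with eigenvalue $1$. It changes sign in $\{t>0\}$, because $u_M(\cdot,0)$ does and $u_M\to0$ at infinity. Hence $1$ is the second eigenvalue, and it is simple.
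\end{proof}

We now make the potential monotone and bend the strip into a cone. Let $\theta(x)$ be the angle between $x\in\R^N$ and $e_N$. Fix $\theta_0\in(0,\pi)$, and for large $R$ set
\[
s=R(\theta(x)-\theta_0),\qquad t=R\log\frac{|x|}R,\qquad\mathcal O_R=\{x\neq0:\ -1<s<1/\lambda,\ t<R\}.
\]

\begin{Prop}\label{propcone}
For large $R$ there is a bounded potential $W\geq w_0$ on $\mathcal O_R$, nondecreasing along rays from the origin, for which \eqref{eqW} has a bounded solution satisfying \eqref{H}, with $u$ changing sign.
\end{Prop}

\begin{proof}
\emph{Step 1. A monotone potential in the strip.} Take $(u,v)$ from Proposition \ref{proptwo}, put $g=N_q(u)$, and take $X_1,\vec Z$ from Lemma \ref{lemlin}. Since $uv$ is even in $t$ and takes both signs, there is an even function $0\leq\gamma\in C_c^\infty(\Sigma)$ such that
\[
\gamma>0\ \text{ on }\bigcup_i\operatorname{supp}Z_i,\qquad\int\gamma\,uv=0.
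\]
The function $Z_0(s,t)=\int_0^t\gamma(s,t')\,dt'$ is bounded and odd in $t$. It satisfies \eqref{orth} for even elements of $\mathcal N$, by parity. It does so for odd elements by (c), because
\[
\int Z_0\,\partial_t(uv)=-\int\gamma\,uv=0.
\]
The implicit function theorem now solves
\[
F\big(g+\xi,\ W_0+M\delta_{\{s=0\}}+\eta Z_0+\tau\cdot\vec Z\big)=0
\]
with $\xi=\xi(\eta)=O(\eta)$ and $\tau=\tau(\eta)=o(\eta)$.

Fix a small $\eta>0$, so that the derivative in $(\xi,\tau)$ is still invertible, \eqref{H} still holds, and $u$ still changes sign. For $\tau$ near $\tau(\eta)$, the function $W^\tau=W_0+\eta Z_0+\tau\cdot\vec Z$ satisfies
\[
W^\tau\geq w_0,\qquad\partial_tW^\tau=\eta\gamma+\tau\cdot\partial_t\vec Z\geq0.
\]

\emph{Step 2. Passage to the cone.} The potential $W^\tau(s,t)+MR\,1_{\{0<s<1/R\}}$ is nondecreasing along the rays of $\mathcal O_R$. Let $G_R$ be its Green operator in $\mathcal O_R$. It acts on functions of $(s,t)$, and hence on $X$. In these variables
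\[
\Delta=e^{-2t/R}\Big(\partial_s^2+\partial_t^2+\frac{N-2}R(\partial_t+\cot\theta\,\partial_s)\Big).
\]
Let $F_R(\xi,\tau)$ be the corresponding map. Since $\|G_R\|_{L^\infty\to L^\infty}\leq1/w_0$, the derivatives $DF_R$ are equicontinuous near $(\xi(\eta),\tau(\eta))$. We claim that $F_R\to0$ and $DF_R\to DF$ in norm at this point.

Let $G$ be the planar Green operator at this point. If $f_R$ is bounded in $L^\infty$, then
\begin{equation}\label{loc}
G_Rf_R-Gf_R\to0\quad\text{locally uniformly in }\overline\Sigma.
\end{equation}
Indeed, the potentials have mass $O(r)$ on discs of radius $r\le 1$. So the bounded functions $G_Rf_R$ are locally bounded in $H^1$ and in a H\"older space. If $f_R\to f$ weakly-$*$, any limit is the unique bounded solution of the planar equation with source $f$.

Furthermore, $G_R$ is dominated by $(-\Delta+w_0)^{-1}$ in $\R^N$. For $f\in X$, the function $G_Rf$ is therefore small for large $|t|$, uniformly in large $R$. With \eqref{loc} this gives $G_R\to G$ strongly on $X$. Hence $F_R$, $D_\tau F_R$ and the coefficients $P_R,Q_R$ converge uniformly. Applying \eqref{loc} twice, and using that $Q$ vanishes at infinity, we get $Q_RG_RP_RG_R\to QGPG$ in norm. The claim is proved.

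The contraction principle now gives zeros of $F_R$ converging to $(\xi(\eta),\tau(\eta))$. They have the required properties.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Apply Proposition \ref{propcone} with $\kappa$ different angles $\theta_0$ and a common large $R$, so that the closed cones meet only at the origin. Rescale so that their union $\mathcal O$ lies in $D_0$; condition \eqref{H} is invariant under this scaling. We obtain a potential $W\geq w_0>0$ on $\mathcal O$, nondecreasing along rays, and sign-changing zeros $g^1,\dots,g^\kappa$ of $F(\cdot,W)$ in $X=L^N(D_0)$. Each $g^i$ is supported in the $i$-th cone. No symmetry is imposed from now on.

Lemma \ref{lemlin} gives $X_1^i$ and $\vec Z^i$ for each $g^i$, and we may take $\vec Z^i$ supported in the $i$-th cone. Put
\[
W_\tau=W+\sum_i\tau^i\cdot\vec Z^i,\qquad\mathcal F(\xi,\tau)=\big(F(g^i+\xi^i,W_\tau)\big)_{i=1}^\kappa,\qquad \xi^i\in X_1^i.
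\]
The derivative of $\mathcal F$ at the origin is block diagonal and invertible, so $\mathcal F$ is a local diffeomorphism. Fix a small closed ball $\mathcal B$ about the origin. Since $\partial_r(r^2W)\geq2w_0r$, the functions $|x|^2W_\tau$ are nondecreasing along rays for $(\xi,\tau)\in\mathcal B$.

Let $D_j(\tau)$ be the domains given by Lemma \ref{lemhom}. Define $\mathcal F_j$ like $\mathcal F$, with $G_{W_\tau}$ replaced by the Green operator of $-\Delta$ in $D_j(\tau)$. All these operators are uniformly bounded from $X$ to $H_0^1(D_0)\cap L^\infty$. Hence $\mathcal F-\mathcal F_j$ is continuous and compact on $\mathcal B$, and it tends to zero uniformly there.

For large $j$, Schauder's theorem gives a fixed point $(\xi,\tau)\in\mathcal B$ of $\mathcal F^{-1}\circ(\mathcal F-\mathcal F_j)$. It is a zero of $\mathcal F_j$. Each $g^i+\xi^i$ thus yields a bounded, and hence classical, solution of \eqref{eq1} in $D=D_j(\tau)$. If $\mathcal B$ is small, these solutions and their negatives are distinct, and their first components change sign. By the maximum principle, so do their second components.
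\end{proof}

\section{The reduced problem in convex cylinders}

From now on we assume \eqref{sub4} and use Section 2 with $n=4$ and $m=0$. Write $y=(re^{i\theta},s)\in\mathbb C\times\R=\R^3$, and for $\ell\in\mathbb N$ set
\[
\varrho(re^{i\theta},s)=(re^{i(\theta+\pi/\ell)},-s).
\]
Let $\mathcal A_\ell$ be the class of functions with $f(\varrho y,t)=-f(y,t)$. Let $\mathcal A_\infty\subset\mathcal A_\ell$ be the class of functions independent of $\theta$ and odd in $s$. We attach the same indices to $S$ and $K$. Our goal is the following.

\begin{Prop}\label{propneg}
There exist $\ell$, a smooth bounded uniformly convex $\varrho$-invariant domain $\omega\subset\R^3$, a ground state $(u,v)\in K_\ell(\omega)$, a point $y_0\in\partial\omega$ and $T>0$ such that
\[
\int_\R(t-T)_+\,\partial_\nu u(y_0,t)\,\partial_\nu v(y_0,t)\,dt<0.
\]
\end{Prop}

We first obtain this inequality for signed averages of the normal derivatives. We then transport these averages to a single point.

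\subsection{Averages of the normal derivatives}
For $Z\in C^\infty(\R^3)$ put
\[
a_Z(t)=\int_{\partial\omega}Z\,\partial_\nu u(\cdot,t),\qquad b_Z(t)=\int_{\partial\omega}Z\,\partial_\nu v(\cdot,t).
\]

\begin{Lem}\label{lemavg}
There are a smooth bounded uniformly convex domain $\omega_1$, invariant under rotations in $\theta$ and under $s\mapsto-s$, a function $Z$ independent of $\theta$ and odd in $s$, and $T>0$ such that
\begin{equation}\label{avg}
\sup_{(u,v)\in K_\infty(\omega_1)}\int_\R(t-T)_+\,a_Zb_Z\,dt<0.
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1. A circular cylinder.} Let $\omega_0=\{r<1,\ |s|<1\}$. On functions odd in $s$, the operator $G$ is the Green operator of $(\omega_0\cap\{s>0\})\times\R$, whose kernel is positive. So, up to a common sign, the elements of $K_\infty(\omega_0)$ are positive there. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_0$. Lemma \ref{lemasym} applies with
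\[
\Phi=c\,J_0(j_1r)\sin\pi s,\qquad k^2=j_1^2+\pi^2.
\]
All estimates in this step are uniform over $K_\infty(\omega_0)$.

Let $\gamma=p$ if $p>1$, and $\gamma=q$ if $p=1$. Thus $\gamma>1$. We claim that
\[
d_i=\int_0^1J_0(j_1r)^\gamma J_0(j_ir)\,r\,dr\neq0\quad\text{for infinitely many }i.
\]
Otherwise $J_0(j_1r)^\gamma$ is a finite combination of the $J_0(j_ir)$ on $[0,1]$. Analyticity at $r=1$ forces $\gamma$ to be an integer, and then the identity holds for all $r>0$. Multiply it by $\sqrt r$ and let $r\to\infty$. One side tends to zero, while the other is a nonzero trigonometric sum plus $o(1)$. This proves the claim.

Fix $i$ with $d_i\neq0$ and $j_i>qk$. Put $Z_l=sJ_0(j_lr)$, and write $a_l,b_l$ for $a_{Z_l},b_{Z_l}$. Only the faces $s=\pm1$ contribute to these integrals. By Lemma \ref{lemasym},
\[
a_1=t^\iota e^{-kt}(A_1+o(1)),\qquad b_1=e^{-kt}(B_1+o(1)),
\]
with $A_1,B_1$ between positive constants.

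The projections of $u$ and $v$ on $J_0(j_ir)$ solve Dirichlet problems for $-\partial_s^2-\partial_t^2+j_i^2$ in $(0,1)\times\R$. Their sources are the projections of $v^p$ and $u^q$. Consider a bounded source of the form $t^le^{-\mu t}(f_0(s)+o(1))$ as $t\to+\infty$, with $0<\mu<j_i$. By dominated convergence in the Green representation, the solution is
\[
t^le^{-\mu t}\big((-\partial_s^2+j_i^2-\mu^2)^{-1}f_0+o(1)\big)\quad\text{in }C^1[0,1].
\]
We apply this with $f_0$ a positive multiple of $d_i\sin^\gamma\pi s$, and use Hopf's lemma. This gives
\begin{align*}
a_i&=e^{-pkt}(E+o(1)),& b_i&=O(e^{-qkt})&&\text{if }p>1,\\
a_i&=O(t^qe^{-qkt}),& b_i&=t^qe^{-qkt}(E+o(1))&&\text{if }p=1,
\end{align*}
where $E/d_i$ lies between positive constants.

If $p>1$, take $Z=Z_i-\sigma e^{-(p-1)kT}Z_1$. Since $q>p$, as $T\to\infty$,
\[
e^{2pkT}\int(t-T)_+a_Zb_Z=-\frac{\sigma EB_1}{(p+1)^2k^2}+\frac{\sigma^2A_1B_1}{4k^2}+o(1).
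\]
If $p=1$, take $Z=Z_i-\sigma T^qe^{-(q-1)kT}Z_1$. Then
\[
T^{-2q-1}e^{2qkT}\int(t-T)_+a_Zb_Z=-\frac{\sigma EA_1}{(q+1)^2k^2}+\frac{\sigma^2A_1B_1}{4k^2}+o(1).
\]
Choose $\sigma$ small with $\sigma d_i>0$, and then $T$ large. We obtain \eqref{avg} for $\omega_0$.

\emph{Step 2. Smoothing.} Approximate $\omega_0$ by smooth uniformly convex domains with the same symmetries, and take arbitrary normalized ground states in them. By Lemma \ref{lemcpt}(ii), a subsequence converges uniformly to an element of $K_\infty(\omega_0)$. Green's formula
\[
a_Z=\int_\omega\big(u\,\Delta Z+Z\,\partial_t^2u+Z\,N_p(v)\big)\,dy
\]
shows that the functions $a_Z$ converge as distributions. They are bounded by $Ce^{-c|t|}$. They are also uniformly Lipschitz, by (E2) applied to difference quotients in $t$. The same holds for $b_Z$. So the integrals in \eqref{avg} converge, and any sufficiently close approximation serves as $\omega_1$.
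\end{proof}

\subsection{Corrugation of the cross-section}
Let $y_0=(r_1,0)$ be the point of $\partial\omega_1$ with $\theta=s=0$. Then $r\leq r_1$ in $\omega_1$. Put $\mu_\ell=\ell^2/r_1^2$. If $w$ is $2\pi/\ell$-periodic in $\theta$ with zero angular mean, then
\begin{equation}\label{poinc}
\int_{\omega_1\times\R}|\nabla w|^2\geq\mu_\ell\int_{\omega_1\times\R}w^2.
\end{equation}
Since $S_\ell\geq S_\infty$, the elements of $K_\ell(\omega_1)$ are bounded in $L^{q+1}\times L^{p+1}$, and hence in $L^\infty$, uniformly in $\ell$. Their $\theta$-derivatives solve the linearized Dirichlet problem, so they vanish for large $\ell$ by \eqref{poinc}. Thus
\begin{equation}\label{KK}
K_\ell(\omega_1)=K_\infty(\omega_1)\qquad\text{for large }\ell.
\end{equation}
By Schauder estimates, these solutions and their derivatives up to order three are bounded by $Ce^{-c|t|}$.

Call $h\in C^\infty(\partial\omega_1)$ \emph{admissible} if it is independent of $\theta$, odd in $s$, and zero near $\{s=0\}\cup\{r=0\}$. We shall move the boundary by $\epsilon h\cos(\ell\theta)\,\nu$. The linear response is $(\varphi,\psi)\cos\ell\theta$, where $\varphi,\psi$ are bounded, independent of $\theta$, and solve
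\begin{equation}\label{resp}
\begin{cases}
L_\ell\varphi=P\psi,\quad L_\ell\psi=Q\varphi&\text{in }\omega_1\times\R,\\
\varphi=-h\,\partial_\nu u,\quad\psi=-h\,\partial_\nu v&\text{on }\partial\omega_1\times\R,
\end{cases}
\qquad L_\ell=-\Delta+\frac{\ell^2}{r^2}.
\end{equation}
For large $\ell$ this problem is coercive and has a unique solution, which vanishes on the axis.

\begin{Lem}\label{lemwire}
There is $c>0$ with the following property. For each $\delta>0$ and all large $\ell$ there is an admissible $h$ such that, for every $(u,v)\in K_\infty(\omega_1)$,
\[
|\partial_\nu\varphi(y_0,t)-a_Z(t)|+|\partial_\nu\psi(y_0,t)-b_Z(t)|\leq\delta e^{-c|t|}.
\]
\end{Lem}

\begin{proof}
We approximate $a_Z,b_Z$ by Riemann sums and use linearity in $h$. It then suffices to prove the statement with $a_Z,b_Z$ replaced by
\[
a(t)=\partial_\nu u(y_*,t),\qquad b(t)=\partial_\nu v(y_*,t),
\]
where $y_*\in\partial\omega_1\cap\{r>0,\ s>0\}$ is fixed. Take an admissible $h_*\not\equiv0$ which in $\{s>0\}$ is nonnegative and supported so close to the circle through $y_*$ that
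\begin{equation}\label{osc}
\big|h_*\partial_\nu u-|h_*|a\big|+\big|h_*\partial_\nu v-|h_*|b\big|\leq\tfrac\delta2|h_*|e^{-c|t|}.
\end{equation}
It is independent of $\ell$ and of $(u,v)$. For $0\leq\mu\leq\mu_\ell$, let $H^\mu(y)\geq0$ be the bounded solution of
\[
(L_\ell-\mu)H^\mu=0\ \text{ in }\omega_1,\qquad H^\mu=|h_*|\ \text{ on }\partial\omega_1.
\]
We claim that, for fixed $\mu$,
\begin{equation}\label{ratio}
\partial_\nu H^\mu(y_0)\big/\partial_\nu H^0(y_0)\to1\qquad\text{as }\ell\to\infty.
\end{equation}
Put $\vartheta=\mu/\mu_\ell$. The geometric mean $(H^0)^{1-\vartheta}(H^{\mu_\ell})^\vartheta$ is a supersolution for $L_\ell-\mu$ with boundary values $|h_*|$. Therefore
\[
H^0\leq H^\mu\leq(H^0)^{1-\vartheta}(H^{\mu_\ell})^\vartheta.
\]
The function $H^{\mu_\ell}$ lies below the harmonic extension of $|h_*|$, so $\partial_\nu H^{\mu_\ell}(y_0)\leq C$.

On the other hand, $H^0\geq c'>0$ at distance $1/\ell$ from a fixed boundary point where $h_*>0$. Join that point to $y_0+\ell^{-1}\nu$ by a Harnack chain of $O(\ell)$ balls, with radii comparable to $1/\ell$, which stay at a fixed distance from the axis. On this scale the Harnack and Hopf constants are independent of $\ell$. Hence $\partial_\nu H^0(y_0)\geq e^{-C\ell}$. The ratio in \eqref{ratio} thus lies between $1$ and $(Ce^{C\ell})^{\mu r_1^2/\ell^2}$, which proves the claim.

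Now let $(\varphi,\psi)$ solve \eqref{resp} with $h=-h_*$, and set $z=|\varphi-aH^0|+|\psi-bH^0|$. We have
\[
L_\ell(\varphi-aH^0)=P(\psi-bH^0)+(Pb+a'')H^0,
\]
and a similar equation for $\psi-bH^0$. If $M_0$ bounds $P$ and $Q$, Kato's inequality gives
\[
(L_\ell-M_0)z\leq C_1e^{-c|t|}H^0,
\]
with $C_1$ independent of $\ell$. Take $\mu=M_0+c^2+1$. Each of the two functions
\[
e^{\pm ct}\Big(\tfrac\delta2H^\mu+C_1(H^\mu-H^0)\Big)
\]
is a nonnegative supersolution of this inequality, and by \eqref{osc} it dominates $z$ on the boundary. For $\mu_\ell>\mu$, the maximum principle shows that both dominate $z$ everywhere.

Taking normal derivatives at $y_0$ and using \eqref{ratio}, we get
\[
\Big|\frac{\partial_\nu\varphi(y_0,t)}{\partial_\nu H^0(y_0)}-a(t)\Big|+\Big|\frac{\partial_\nu\psi(y_0,t)}{\partial_\nu H^0(y_0)}-b(t)\Big|\leq\Big(\frac\delta2+o(1)\Big)e^{-c|t|}.
\]
So $h=-h_*/\partial_\nu H^0(y_0)$ has the required property.
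\end{proof}

\begin{proof}[Proof of Proposition \ref{propneg}]
By Lemmas \ref{lemavg} and \ref{lemwire}, we can fix a large $\ell$ and an admissible $h$ such that \eqref{KK} holds and
\begin{equation}\label{neg1}
\int(t-T)_+\,\partial_\nu\varphi(y_0,t)\,\partial_\nu\psi(y_0,t)\,dt<0\qquad\text{for all }(u,v)\in K_\infty(\omega_1).
\end{equation}
Extend $h\cos(\ell\theta)\,\nu$ to a smooth vector field $Y$ on $\R^3$, taking it constant along normals and multiplying by a cut-off function of the distance to $\partial\omega_1$. Since $h$ is odd in $s$, the field $Y$ is $\varrho$-equivariant. For small $\epsilon$, the domain $\omega_\epsilon=(I+\epsilon Y)\omega_1$ is therefore smooth, uniformly convex and $\varrho$-invariant. It coincides with $\omega_1$ near $y_0$.

Take $(u_\epsilon,v_\epsilon)\in K_\ell(\omega_\epsilon)$, and let $(\tilde u_\epsilon,\tilde v_\epsilon)$ be its pull-back to $\omega_1\times\R$. By Lemma \ref{lemcpt}(ii) and \eqref{KK}, along a sequence $\epsilon\to0$ it converges to some $(u,v)\in K_\infty(\omega_1)$. By Schauder estimates the convergence holds in $C^2$, with uniform exponential decay. Moreover,
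\[
-\Delta\tilde u_\epsilon=N_p(\tilde v_\epsilon)-\epsilon[\Delta,Y\cdot\nabla]\tilde u_\epsilon+O(\epsilon^2e^{-c|t|}),
\]
and likewise for $\tilde v_\epsilon$.

Let $\epsilon\varphi_\epsilon$ and $\epsilon\psi_\epsilon$ be the even parts in $s$ of $\tilde u_\epsilon$ and $\tilde v_\epsilon$. They vanish on the boundary. Since $N_p,N_q$ are odd, while $Y\cdot\nabla$ maps functions odd in $s$ to even ones, we have
\begin{align*}
-\Delta\varphi_\epsilon&=P_\epsilon\psi_\epsilon-[\Delta,Y\cdot\nabla]u+o(1)e^{-c|t|},\\
-\Delta\psi_\epsilon&=Q_\epsilon\varphi_\epsilon-[\Delta,Y\cdot\nabla]v+o(1)e^{-c|t|},
\end{align*}
with a smaller $c$. Here $P_\epsilon\to P$ and $Q_\epsilon\to Q$ uniformly.

A function in $\mathcal A_\ell$ which is even in $s$ changes sign under the rotation by $\pi/\ell$, so \eqref{poinc} applies to it. Since $\mu_\ell$ is large, the energy estimate with a small exponential weight bounds $(\varphi_\epsilon,\psi_\epsilon)$. Local estimates then give bounds in $C^{1,1/2}$ with uniform exponential decay.

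Subtract $(Y\cdot\nabla u,Y\cdot\nabla v)$ from any limit of $(\varphi_\epsilon,\psi_\epsilon)$. The result solves the homogeneous linearized system, with boundary values $-h\cos(\ell\theta)(\partial_\nu u,\partial_\nu v)$. By \eqref{poinc} it equals $(\varphi,\psi)\cos\ell\theta$.

Finally, $Y=0$ near $y_0$, and the normal at $y_0$ lies in $\{s=0\}$, where the odd parts vanish. Hence
\[
\epsilon^{-1}(\partial_\nu u_\epsilon,\partial_\nu v_\epsilon)(y_0,t)\to(\partial_\nu\varphi,\partial_\nu\psi)(y_0,t),
\]
with exponential domination. By \eqref{neg1}, the proposition holds with $\omega=\omega_\epsilon$ for some small $\epsilon$.
\end{proof}

\section{Boundary layers in convex domains}

All functions in this section belong to $\mathcal A_\ell$. Proposition \ref{propneg} and Lemma \ref{lemexp} provide a positive continuous $\varrho$-invariant function $\chi$ on $\partial\omega$ and $\eta>0$ such that the convex set
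\begin{equation}\label{Omega}
\Omega=\{(y,t):\ (y-z)\cdot\nu(z)>\eta\chi(z)(t-T)_+\ \text{ for all }z\in\partial\omega\}\subset\omega\times\R
\end{equation}
satisfies
\begin{equation}\label{strict}
S_\Omega>S_\ell(\omega).
\end{equation}
Here $S_\Omega$ is defined by \eqref{S} with the Green operator $G_\Omega$ of $\Omega$.

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Write points of $\R^N$ as $(y,x')\in\R^3\times\R^{N-3}$, and put $t=|x'|-R$. The set $\{(y,x'):(y,t)\in\Omega\}$ is bounded and convex, because $(|x'|-R-T)_+$ is a convex function. It is invariant under $\varrho$ and $O(N-3)$. Let $D_R$ be a smooth uniformly convex domain with the same symmetries, at Hausdorff distance at most $1/R$ from it. Such a domain is obtained by regularizing the support function equivariantly and adding a small ball \cite[Section 3.4]{Sc}.

Let $G_R$ be the Green operator of $D_R$. We work with functions of $(y,t)$ and the measure $(1+t/R)^{N-4}dy\,dt$, which is a multiple of Lebesgue measure. Since $D_R$ lies in a fixed slab $\{|y_1|<\rho\}$, the operators $G_R$ are uniformly bounded on $L^r$, $1\leq r\leq\infty$. We call $\{t<-\sqrt R\}$ the inner region, and its complement the outer region.

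\emph{Step 1. A penalized problem.} Define
\[
S_R=\max\Big\{\int gG_Rf:\ \|f\|_{p_*}\leq1,\ \|g\|_{q_*}\leq1,\ \ |f|,|g|\leq\tfrac1R\text{ in the inner region}\Big\}.
\]
The maximum is attained. Indeed, the admissible set is weakly compact, the sources are bounded near the axis, and elsewhere the problem is four-dimensional and subcritical. For $f\in C_c^\infty(\Omega)$, (E2) and the uniqueness of bounded solutions give $G_Rf\to G_\Omega f$ locally uniformly. Hence $\liminf S_R\geq S_\Omega$.

Let $(f,g)$ be a maximizer, $U=G_Rf$ and $V=G_Rg$. There is a Lagrange multiplier $l_1\geq0$ such that $f$ maximizes $fV-\frac{l_1}{p_*}|f|^{p_*}$ pointwise under the remaining constraint. In particular $V=l_1N_{1/p}(f)$ in the outer region. The inner part $f_{\rm in}$ of $f$ satisfies
\[
\Big|\int f_{\rm in}V\Big|\leq\|G_Rf_{\rm in}\|_{q+1}\leq C\|f_{\rm in}\|_{q+1}\leq CR^{-1+p_*/(q+1)}\to0.
\]
So $S_R=\int fV\leq l_1+o(1)$. The same argument applies to the multiplier $l_2$ of $g$. Thus $\liminf l_i\geq S_\Omega$, and
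\begin{equation}\label{EL}
f=N_p(V/l_1),\qquad g=N_q(U/l_2),\qquad\text{truncated at }\pm\tfrac1R\text{ in the inner region}.
\end{equation}
The pair $(U,V)$ is bounded in $L^{p_*}\times L^{q_*}$. By local estimates it is bounded in $L^{q+1}\times L^{p+1}$ on unit slabs near the outer region. The bootstrap in (E1) bounds $f$ and $g$ there. Hence $f,g,U,V$ are uniformly bounded in $D_R$, and $U,V$ are uniformly Lipschitz by (E2).

\emph{Step 2. The layer stays near the rim.} We claim that $U(y_R,t_R)\to0$ whenever $R\to\infty$ and $t_R\to-\infty$. For small $c$, the function $\Psi=\cos(y_1/\rho)\cosh(c|x'|)$ satisfies $-\Delta\Psi\geq\Psi/(2\rho^2)$. Comparison in the inner region gives
\[
|U|\leq\frac CR+C\frac{\cosh(c|x'|)}{\cosh(c(R-\sqrt R))}.
\]
This proves the claim when $t_R+\sqrt R\to-\infty$.

Otherwise, suppose that $|U(y_R,t_R)|$ stays away from zero, and translate by $t_R$. A subsequence converges to a solution of $U=Gf$, $V=Gg$ in $\omega\times\R$ with $U\not\equiv0$. It satisfies
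\[
f=1_{\{t>t_*\}}N_p(V/l_1),\qquad g=1_{\{t>t_*\}}N_q(U/l_2),
\]
for some $t_*\in[-\infty,\infty)$ and $l_i\in[S_\Omega,\infty]$. Since $U\not\equiv0$, both $f$ and $g$ are nonzero and both $l_i$ are finite. The masses $m_1=\int|f|^{p_*}$ and $m_2=\int|g|^{q_*}$ lie in $(0,1]$, and
\[
l_1m_1=l_2m_2=\int gGf\leq S_\ell(\omega)\,m_1^{1/p_*}m_2^{1/q_*}\leq S_\ell(\omega)\max\{m_1,m_2\}.
\]
Hence $\min\{l_1,l_2\}\leq S_\ell(\omega)$, which contradicts \eqref{strict}.

\emph{Step 3. Removal of the penalization.} By Step 2 there is $T_1$ such that, for all large $R$, the smallness required in (E3) holds on $\{t<-T_1\}$. Comparison with $\Psi$ gives
\[
|U|+|V|\leq C\frac{\cosh(c|x'|)}{\cosh(c(R-T_1))}\leq Ce^{ct}\qquad\text{for }t<-T_1.
\]
In the inner region this is $O(e^{-c\sqrt R})$, so the truncation in \eqref{EL} is inactive for large $R$. Since $pq\neq1$, suitable positive multiples of $U$ and $V$ solve \eqref{eq1} in $D_R$. They are bounded and hence classical. They are nonzero elements of $\mathcal A_\ell$, so they change sign.
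\end{proof}

\appendix

\section{Approximation of potentials by star-shaped domains}

\begin{Lem}\label{lemhom}
Let $N\geq3$ and let $D_0$ be smooth and strictly star-shaped. Let $\mathcal O=\{r\theta:0<r<r_*,\ \theta\in O\}\subset D_0$, where $O\subset\mathbb S^{N-1}$ is open and smooth. Let $W_\tau\geq0$ be bounded Borel functions on $\mathcal O$ which depend continuously, in the supremum norm, on $\tau$ in a compact set. Suppose that $|x|^2W_\tau$ is nondecreasing along rays.

Then there are smooth strictly star-shaped domains $D_j(\tau)\subset D_0$ whose Green operators depend continuously on $\tau$ and satisfy
\[
\sup_\tau\Big(\|G_{D_j(\tau)}-G_{W_\tau}\|_{L^N\to L^N}+|D_0\setminus D_j(\tau)|\Big)\to0.
\]
\end{Lem}

\begin{proof}
All Green operators below are self-adjoint, and uniformly bounded from $L^2$ to $H^1_0(D_0)$ and on $L^\infty$. So weak convergence on each bounded source implies norm convergence on $L^2$ and on $L^N$. Each convergence below holds along any convergent sequence of parameters $\tau$, and is therefore uniform in $\tau$.

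\emph{Step 1. Step potentials.} Extend $W_\tau$ by a large constant outside $\mathcal O$. This preserves the monotonicity. As the constant tends to infinity, the Green operators in $D_0$ converge to $G_{W_\tau}$, because $\mathcal O$ is Lipschitz away from one point.

Next mollify $r^2W_\tau$ in $\theta$, approximate it from below by a step function of $r$, and add a small positive constant to each jump. The resulting potentials stay bounded and converge in $L^1$. It thus suffices to treat, in $D_0$,
\[
W_\tau=r^{-2}\sum_{l=1}^LV_l(\theta,\tau)1_{\{r>r_l\}},\qquad0<r_1<\dots<r_L<r_{L+1}=\infty,
\]
with $V_l$ positive and continuous.

\emph{Step 2. Radial holes.} We adapt the construction of \cite{CM}. Take a maximal $\delta$-separated subset of $\mathbb S^{N-1}$, with Voronoi cells $E_i$. In each $E_i$ choose $L$ disjoint geodesic balls $B_{il}$ of radius $\delta/(4L)$. Let $K_{il}\subset B_{il}$ be the concentric closed ball whose capacity relative to $B_{il}$ is $\int_{E_i}V_l$. It exists because $N-1\geq2$, and its radius is continuous in $\tau$. Define
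\[
D^\delta=D_0\setminus\bigcup_{i,l}\{r\theta:\ r\geq r_l,\ \theta\in K_{il}\}.
\]
Let $1-w_l(\theta)$ be the sum of the capacitary potentials of the $K_{il'}$ with $l'\leq l$. Then $\nabla w_l$ is bounded in $L^2$ and $\|1-w_l\|_2\leq C\delta$. In particular $|D_0\setminus D^\delta|\to0$.

On the sphere, $-\Delta w_l=\mu_l-\gamma_l$. Here $\mu_l$ is uniform on each $\partial B_{il'}$ with mass $\int_{E_i}V_{l'}$, and $\gamma_l$ carries the same masses on the $\partial K_{il'}$. The trace and Poincar\'e inequalities on balls of radius $\delta$ give
\[
\Big\|\mu_l-\sum_{l'\leq l}V_{l'}\Big\|_{H^{-1}(\mathbb S^{N-1})}\leq C\delta.
\]
For bounded $f$, the functions $z_\delta=G_{D^\delta}f$ are bounded in $H_0^1(D_0)\cap L^\infty$. Let $z$ be a weak limit. Testing with $\zeta w_l$, where $\zeta\in C_c^\infty(D_0\cap\{0<r<r_{l+1}\})$, gives
\[
\int\nabla z\cdot\nabla\zeta+\int r^{-2}\sum_{l'\leq l}V_{l'}\,z\zeta-\int f\zeta=\lim_{\delta\to0}\int r^{N-3}\int\zeta z_\delta\,d\gamma_l\,dr.
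\]
The inner integral on the right vanishes for $r>r_l$, and is bounded by $C\sup|\zeta(r\,\cdot)|$ for all $r$. So $-\Delta z+W_\tau z-f$ is a measure which vanishes in each open shell and gives no mass to the spheres $\{r=r_l\}$. It also vanishes in $\{r<r_1\}$, where there are no holes. Hence $z=G_{W_\tau}f$.

\emph{Step 3. Smoothing.} Let $K'_{il}$ be the concentric balls whose capacities are larger by the factor $1+\delta$. They lead to the same limit. Choose cut-off functions $\chi_{il}$, continuous in $(\theta,\tau)$, equal to $1$ on $K_{il}$ and to $0$ outside $K'_{il}$. If $\rho_0$ is the radial function of $D_0$, then
\[
\rho_\tau=\rho_0-\sum_{i,l}\chi_{il}\,(\rho_0-r_l)_+
\]
is positive and continuous in $(\theta,\tau)$. Its domain lies between the two perforated domains, so its Green operator has the same limit.

A uniformly small change of a positive continuous radial function places the new domain between two nearby dilates of the old one. It therefore changes the Green operator little. This gives continuity in $\tau$. It also allows us to mollify $\rho_\tau$ in $\theta$ and subtract a small constant, which completes the proof.
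\end{proof}

\section{Energy expansion}

\begin{Lem}\label{lemexp}
Let $\omega,u,v,T$ be as in Proposition \ref{propneg}, and put $f=N_p(v)$, $g=N_q(u)$. Let $\chi>0$ be continuous on $\partial\omega$, and let $\Omega=\Omega_\eta$ be given by \eqref{Omega}. As $\eta\to0^+$,
\[
\int_\Omega g\,G_\Omega f=\int_{\omega\times\R}g\,Gf-\eta\int_{\partial\omega\times\R}\chi\,(t-T)_+\,\partial_\nu u\,\partial_\nu v+o(\eta).
\]
Consequently \eqref{strict} holds for a suitable $\varrho$-invariant $\chi$ and small $\eta$.
\end{Lem}

\begin{proof}
A point of $(\overline\omega\times\R)\setminus\Omega$ lies within $C\eta(t-T)_+$ of $\partial\omega\times\R$. Hence $|u|\leq C\eta e^{-c|t|}$ there, and the integral of $gu=|u|^{q+1}$ over this set is $o(\eta)$.

Write $G_\Omega f=u-\eta h_\eta$. The function $h_\eta$ is harmonic in $\Omega$ with boundary values $u/\eta$, so it is uniformly bounded. For bounded $t$, uniform convexity shows that $\partial\Omega$ lies at normal distance $\eta\chi\,(t-T)_++o(\eta)$ from $\partial\omega\times\R$. Convex domains admit uniform barriers. Therefore $h_\eta$ converges locally uniformly to the bounded harmonic function $h$ in $\omega\times\R$ with boundary values $\chi\,(t-T)_+\partial_\nu u$. Dominated convergence and Green's formula give
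\[
\int_\Omega gh_\eta\to\int_{\omega\times\R}(-\Delta v)h=\int_{\partial\omega\times\R}\chi\,(t-T)_+\,\partial_\nu u\,\partial_\nu v.
\]
This is the expansion.

The product $\partial_\nu u\,\partial_\nu v$ is $\varrho$-invariant. By Proposition \ref{propneg}, the last integral is negative if $\chi$ is $\varrho$-invariant and concentrated near the orbit of $y_0$. The normalized pair $(f,g)$ attains $S_\ell(\omega)$, and restriction to $\Omega$ does not increase its norms. So \eqref{strict} follows.
\end{proof}

\end{document}
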